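\documentstyle[aps]{revtex}
\begin{document}
\title{The Accuracy of Semiclassical Quantization to All Orders for the Hyperspherical Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The WKB series for the quantization condition of the hyperspherical billiard is shown to be a Stieltjes series. Its truncations therefore bound the eigenvalues alternately from below and from above. The fraction of levels whose error exceeds a given value is calculated at every order, with a rigorous remainder that is uniform in this value. On the scale of the mean level spacing the fraction has a nontrivial energy independent limit at one order at most, and at all higher orders it decays as an explicit power of the energy $E$. Even if the best order is chosen for each level, a fraction proportional to $E^{-1/2}\ln E$ remains unresolved. The Pad\'e approximants of the same series converge for every level, and their rate of convergence is bounded explicitly.
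\end{abstract}

\section{Introduction}

Semiclassical quantization expresses the energy levels of an integrable system through its classical actions. For separable systems the rule can be corrected order by order in $\hbar$~\cite{dunham}, but the resulting series usually diverges. It is then not obvious how many levels a given order reproduces to within the mean level spacing, or whether some levels escape all orders.

Most work on this question concerns the leading order. Prosen and Robnik found numerically that the mean error for the circle billiard grows with the energy~\cite{prosen}. Boasman traced the large errors to states affected by caustics~\cite{boasman}. Robnik and Salasnich gave a one dimensional example in which the error of each finite order remains a fixed fraction of the spacing~\cite{robnik}. Rahav, Agam and Fishman studied the ball in $D$ dimensions~\cite{raf}. They proposed to measure the accuracy by the fraction of levels whose error exceeds a given value, and found that in the leading order this fraction does not depend on the energy. Their derivation identifies the error with the first omitted term and replaces a sum over levels by an integral. Neither step is estimated, and they caution that the first is unreliable when the caustic is near the wall.

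The levels of the ball are zeros of Bessel functions, for which several rigorous results have since been obtained. Horsley derived the large order expansion of the Bessel phase~\cite{horsley}. Filonov, Levitin, Polterovich and Sher proved that its first two truncations enclose the exact phase, and hence every zero~\cite{flps}. Nemes proved enclosures of all orders for the large argument expansions of the zeros, for Bessel functions of order $|\nu|<1/2$ and for the Airy function~\cite{nemes21}. Dunster bounded the error of three terms of a different expansion, which takes the zeros of the Airy function as its input~\cite{dunster}. These results do not give enclosures of all WKB orders for arbitrary angular momentum, or the statistics of the errors.

Both are obtained here. The starting point is an integral representation of the Hankel function due to Nemes~\cite{nemes14}. Its logarithm yields an exact quantization condition, in which the whole quantum correction is an integral over a positive weight. This weight is comparable to $e^{-2t}$ for all tori, uniformly as the caustic approaches the wall, and this fact controls the error of every level at every order. The enclosures of~\cite{flps} for the zeros of $J_\nu$ and the distribution of~\cite{raf} are the lowest cases of the results.

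The exact condition and the enclosures are derived in Sec.~\ref{s2}. The distribution of the error at a fixed order is found in Sec.~\ref{s3}. The best truncation and the Pad\'e approximants are treated in Sec.~\ref{s4}, and the results are discussed in Sec.~\ref{s5}. Technical steps are given in the Appendices.

\section{The WKB expansion to all orders for the hyperspherical billiard}
\label{s2}

In this section the quantization condition is written in an exact form, from which the WKB series and its remainder can be read off. Units with $2m=\hbar=R=1$ are used, where $R$ is the radius of the ball, and the boundary condition is Dirichlet. The level with quantum numbers $n,l=0,1,\dots$ is $E=k^2$, where $k$ is the $(n+1)$th positive zero of $J_\nu$ and $\nu=l+(D-2)/2$. The statements about single levels hold for any real $\nu\ge0$.

For $k>\nu$ define $\beta$ and $S$ by
\begin{equation}
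\nu=k\cos\beta,\qquad S=k\,h(\beta),\qquad h(\beta)=\sin\beta-\beta\cos\beta,\qquad 0<\beta\le\pi/2 .
\label{vars}
\end{equation}
Here $\beta$ is the angle between the orbit and the wall, $\cos\beta$ is the radius of the caustic, and $2S$ is the radial action. At fixed $\nu$ one has $dS/dk=\sin\beta$, so $S$ may replace $k$ as the variable. The leading order rule is $S=\sigma_n$, with $\sigma_n=\pi(n+3/4)$.

The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. These constants are absolute, except in Sec.~\ref{s3} and App.~\ref{ac}, where they may depend on $D$ and on the order. Note that $h\asymp\beta^3\asymp\sin^3\beta$.

For $\beta<\pi/2$ put $s=\tan\beta-\beta$, and define $A_\beta$ by
\begin{equation}
H^{(1)}_\nu(\nu\sec\beta)=\left(\frac{2}{\pi\nu\tan\beta}\right)^{1/2}e^{i\nu s-i\pi/4}A_\beta(-i\nu s),\qquad -\frac\pi2\le\arg\nu\le\frac{3\pi}2 .
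\label{defA}
\end{equation}
For $\beta=\pi/2$, that is for $\nu=0$, put $s=\infty$ and $A_\beta(y)=(2y/\pi)^{1/2}e^yK_0(y)$. In both cases
\begin{equation}
J_\nu(k)+iY_\nu(k)=\left(\frac{2}{\pi k\sin\beta}\right)^{1/2}e^{iS-i\pi/4}A_\beta(-iS).
\label{hankel}
\end{equation}
The following representation is known. For $|\arg y|<\pi$,
\begin{equation}
A_\beta(y)=1-\int_0^\infty\frac{g(t)\,dt}{y+t},\qquad
g(t)=\frac{e^{-2t}}{2\pi}\left(1+e^{-2\pi t/s}\right)A_\beta(t),\qquad
\int_0^\infty g(t)\frac{dt}{t}=1 .
\label{nemes}
\end{equation}
For $\beta<\pi/2$ this is Theorem 1.1 of~\cite{nemes14}, with no terms split off and with the formula for the coefficient $U_0=1$, after the integration variable is multiplied by $s$. For $\beta=\pi/2$ it is formula 6.627 of~\cite{gr} at order zero.

The function $g$ is positive (App.~\ref{aa}). Hence ${\rm Im}\,A_\beta>0$ in the upper half plane, where $\ln A_\beta$ is analytic and has imaginary part between $0$ and $\pi$. This imaginary part vanishes on the positive axis. Denote its value at $y=te^{i\pi}$ by $\pi\rho_\beta(t)$. It is shown in App.~\ref{aa} that
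\begin{equation}
\rho_\beta(t)=\frac1\pi\,{\rm arccot}\,\frac{\pi\,{\rm Re}\,I_{iu}(x)}{\cosh(\pi u)K_{iu}(x)}\in(0,1),\qquad x=\frac{t}{h(\beta)},\qquad u=x\cos\beta ,
\label{rho}
\end{equation}
that this expression is strictly decreasing in $x$ at fixed $u$, and that
\begin{equation}
c\,e^{-2t}\le\rho_\beta(t)\le C\,e^{-2t}\qquad\mbox{for all }t>0,\ 0<\beta\le\pi/2 .
\label{key}
\end{equation}
A bounded harmonic function is the Poisson integral of its boundary values. Therefore $\ln A_\beta(y)+\int_0^\infty\rho_\beta(t)(t+y)^{-1}dt$ is real in the upper half plane, and so is constant. The limit $y\to\infty$ shows that the constant is zero. Together with reflection in the real axis this gives
\begin{equation}
\ln A_\beta(y)=-\int_0^\infty\frac{\rho_\beta(t)\,dt}{t+y},\qquad|\arg y|<\pi ,
\label{logA}
\end{equation}
an instance of the exponential representation of Aronszajn and Donoghue~\cite{ad}.

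Set $y=-iS$. The phase of (\ref{hankel}) is then $\Theta-\pi/4$, where
\begin{equation}
\Theta=S-\Phi,\qquad\Phi=\int_0^\infty\frac{S\,\rho_\beta(t)}{S^2+t^2}\,dt\in\left(0,\frac\pi2\right).
\label{Phi}
\end{equation}
The Wronskian of $J_\nu$ and $Y_\nu$ is $2/(\pi k)$. At fixed $\nu$ it gives $d\Theta/dS=|A_\beta(-iS)|^{-2}$, and therefore, by (\ref{key}) and (\ref{logA}),
\begin{equation}
1\le\frac{d\Theta}{dS}=\exp\int_0^\infty\frac{2t\,\rho_\beta(t)}{S^2+t^2}\,dt\le e^{C/S^2}.
\label{slope}
\end{equation}
For $k$ slightly above $\nu$ one has $J_\nu(k)>0$ and $-\pi/2<\Theta<S$, so that $\Theta$ lies between $-\pi/4$ and $3\pi/4$. It follows that the level $(n,l)$ is the unique solution of the exact quantization condition
\begin{equation}
\Theta=\sigma_n .
\label{exact}
\end{equation}

Expanding the kernel of (\ref{Phi}) in a finite geometric series gives, for every $N\ge0$,
\begin{equation}
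\Phi=\sum_{j=0}^{N-1}(-1)^jb_j+(-1)^Nr_N,\qquad
b_j=\int_0^\infty\frac{t^{2j}\rho_\beta(t)}{S^{2j+1}}\,dt,\qquad
r_N=\int_0^\infty\frac{S\,\rho_\beta(t)}{S^2+t^2}\left(\frac tS\right)^{2N}dt .
\label{series}
\end{equation}
At fixed $\beta$ the term $b_j$ is proportional to $k^{-2j-1}$, so this is the expansion in $\hbar$. The terms are elementary (App.~\ref{ab}):
\begin{equation}
b_j=\frac1{(k\sin\beta)^{2j+1}}\sum_{i=0}^{2j+1}a_{ji}\cot^{2i}\beta,\qquad a_{ji}>0 .
\label{bj}
\end{equation}
The first coefficients are $(a_{0i})=(\frac18,\frac5{24})$ and $(a_{1i})=(\frac{25}{384},\frac{531}{640},\frac{221}{128},\frac{1105}{1152})$. Since $r_N+r_{N+1}=b_N$, and in view of (\ref{key}),
\begin{equation}
0<r_N<b_N\asymp\frac{(2N)!}{(2S)^{2N+1}}\qquad\mbox{for all }N\ge0,\ k>\nu\ge0 .
\label{envelope}
\end{equation}
Thus the remainder always has the sign of the first omitted term and is smaller in magnitude. The case $N=0$ is the phase enclosure of~\cite{flps}.

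The quantization condition of order $N$ is
\begin{equation}
\Theta_N\equiv S-\sum_{j=0}^{N-1}(-1)^jb_j=\sigma_n .
\label{orderN}
\end{equation}
The leading rule is $N=0$, and the second order rule of~\cite{raf} is $N=1$. Let $E_N$ be the largest energy that solves (\ref{orderN}), and let $\delta_N=|E_N-E|$ be its error. If there is no solution, put $\delta_N=\infty$.

Now $\Theta_N=\Theta+(-1)^Nr_N$. For even $N$ all solutions therefore lie below the exact level. For odd $N$ substitute $t=Sv$ in $r_N$. The result is $\int_0^\infty v^{2N}(1+v^2)^{-1}\rho\,dv$, with $\rho$ given by (\ref{rho}) at $x=kv$, $u=\nu v$, and this decreases with $k$. So $\Theta_N$ is increasing and unbounded, and there is exactly one solution, which lies above the level. Consequently, for every level,
\begin{equation}
E_N<E<E_{N'}\qquad\mbox{for all odd }N'\mbox{ and all even }N\mbox{ for which }E_N\mbox{ exists}.
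\label{bracket}
\end{equation}
In both cases $E_N$ is the solution nearest to $E$.

\section{The semiclassical error at a fixed order}
\label{s3}

The error of a single level is estimated first, and the levels are then counted. In this section $N$ is fixed, and $k,\beta,S$ refer to the exact level. At fixed $\nu$,
\begin{equation}
\frac{dE}{dS}=\frac{2k}{\sin\beta}\asymp k^{4/3}S^{-1/3},\qquad
\frac{d\ln k}{d\ln S}=\frac{h}{\sin\beta},\qquad
\frac{d\ln(k\sin\beta)}{d\ln S}=\frac h{\sin^3\beta}.
\label{derivs}
\end{equation}
The last two expressions are bounded. The same is then true of the logarithmic derivatives of $dE/dS$ and of $b_N$, since $b_N$ is a sum of positive multiples of powers of $k\sin\beta$. Also $S\asymp n+1$, by (\ref{Phi}) and (\ref{exact}).

Let $n$ be larger than a constant $n_0(N)$. By (\ref{envelope}), $r_N<1/4$ when the action is within $1/4$ of $S$. By (\ref{slope}), $\Theta_N-\sigma_n$ changes sign in this interval, which therefore contains the action $S'$ of $E_N$. It satisfies $|\Theta(S')-\Theta(S)|=r_N(S')$. Using (\ref{slope}) and $0<b_N-r_N<b_{N+1}\le CS^{-2}b_N$ one finds
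\[
|S'-S|=b_N(S')\left[1+O(S^{-2})\right]=O(1/S).
\]
Between $S$ and $S'$ the relative changes of $b_N$ and of $dE/dS$ are thus $O(S^{-2})$. With (\ref{bj}) this gives
\begin{equation}
\delta_N=\frac{\varepsilon_N(\beta)}{k^{2N}}\left[1+O(n^{-2})\right],\qquad
\varepsilon_N(\beta)=\frac2{\sin^{2N+2}\beta}\sum_{i=0}^{2N+1}a_{Ni}\cot^{2i}\beta ,
\label{single}
\end{equation}
uniformly in $\nu$. The function $\varepsilon_0$ is the error estimate of~\cite{raf}. Its accuracy is seen to depend on $n$ alone, however close the caustic is to the wall. For $N=0$ the relation $S-\sigma_n=\Phi<C/S$ also gives
\begin{equation}
\delta_0\le Ck^{4/3}(n+1)^{-4/3}\qquad\mbox{for all levels}.
\label{d0}
\end{equation}

The function $\varepsilon_N$ is strictly decreasing, and $\varepsilon_N\sim2\bar a_N\beta^{-6N-4}$ as $\beta\to0$, where $\bar a_N=a_{N,2N+1}$. For $T>\varepsilon_N(\pi/2)$ let $\beta_N(T)$ be the solution of $\varepsilon_N(\beta)=T$. For smaller $T$ put $\beta_N(T)=\pi/2$.

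The levels can be counted in two ways. If each pair $(n,l)$ is counted once, as in~\cite{raf}, put $d=2$ and $\kappa=1$. If each is counted with its degeneracy, put $d=D$ and $\kappa=2/(D-2)!$. In both cases the weight of a level with $l\ge1$ is a polynomial in $\nu$ with leading term $\kappa\nu^{d-2}$. It is shown in App.~\ref{ac} that the weighted number of levels with $k\le\Lambda$ and $k^{2N}\delta_N>T$ is
\begin{equation}
\frac{\kappa\Lambda^d}{\pi d}\int_0^{\beta_N(T)}\sin^2\beta\,\cos^{d-2}\beta\,d\beta+O(\Lambda^{d-1}),
\label{count}
\end{equation}
uniformly in $T\ge0$. Let $\gamma_d$ be the value of the integral over $(0,\pi/2)$. The case $T=0$ counts all the levels, and gives the mean level spacing
\[
\Delta=\Delta_1k^{2-d},\qquad\Delta_1=\frac{2\pi}{\kappa\gamma_d}.
\]
Among the levels with $k\le\Lambda$, the fraction with $\delta_N>TE^{-N}$ is therefore
\begin{equation}
G_d\left(\beta_N(T)\right)+O(1/\Lambda),\qquad G_d(b)=\frac1{\gamma_d}\int_0^b\sin^2\beta\,\cos^{d-2}\beta\,d\beta ,
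\label{law}
\end{equation}
uniformly in $T$. At each order the scaled error $E^N\delta_N$ has a limiting distribution.

For $N=0$ and $d=2$, with $\alpha=\cos\beta_0(T)$, the main term is $\frac2\pi[\arccos\alpha-\alpha\sqrt{1-\alpha^2}]$. This is the result of~\cite{raf}, now established for all $\alpha$. For $N=0$ the uniform remainder cannot be improved. Indeed, by (\ref{d0}) no error exceeds $T=C\Lambda^{4/3}$, while the main term at this $T$ is of order $1/\Lambda$.

To compare the error with the spacing, fix $\tau>0$ and call a level unresolved if its error exceeds $\tau\Delta$. Let $f_N$ be the fraction of unresolved levels in the window
\[
\Lambda<k\le\Lambda(1+\eta),\qquad\eta=1/\ln\Lambda .
\]
Subtracting (\ref{count}) at the two ends shows that (\ref{law}) holds in the window with remainder $O(\ln\Lambda/\Lambda)$. A level is unresolved when $k^{2N}\delta_N>\tau\Delta_1k^{2N+2-d}$. The right hand side lies between its values at the two ends, whose ratio tends to one. Hence, as $\Lambda\to\infty$,
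\begin{equation}
f_N\to1\quad\mbox{if }2N+2<d,\qquad\qquad f_N\to G_d\left(\beta_N(\tau\Delta_1)\right)\quad\mbox{if }2N+2=d,
\label{crit}
\end{equation}
and
\begin{equation}
f_N\sim\frac1{3\gamma_d}\left(\frac{2\bar a_N}{\tau\Delta_1\Lambda^{2N+2-d}}\right)^{3/(6N+4)}\qquad\mbox{if }2N+2>d .
\label{decay}
\end{equation}
In (\ref{decay}) we used $G_d(b)\sim b^3/(3\gamma_d)$ for small $b$. The main term is of order at least $\Lambda^{-6N/(6N+4)}$, so it dominates the remainder.

Energy independence on the scale of the spacing is thus a property of the single order $N=(d-2)/2$. For the counting of~\cite{raf} one has $\gamma_2=\pi/4$ and $\Delta=8$. The first correction already gives, at energy $E=\Lambda^2$,
\[
f_1\sim\frac4{3\pi}\left(\frac{1105}{4608\,\tau E}\right)^{3/10}.
\]
With degeneracies included, order $N$ resolves almost all the levels for every $\tau$ if and only if $2N>D-2$.

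The growth of the mean error seen in~\cite{prosen} can also be calculated. Let $-\lambda_n$ be the $(n+1)$th zero of the Airy function. For fixed $n$ and $\nu\to\infty$ the exact level is $k=\nu+\lambda_n(\nu/2)^{1/3}+O(\nu^{-1/3})$~\cite[\S10.21]{dlmf}. Expanding (\ref{vars}) at small $\beta$ gives the same formula for the leading order level, with $(3\sigma_n/2)^{2/3}$ in place of $\lambda_n$. So $\delta_0\sim2^{2/3}[\lambda_n-(3\sigma_n/2)^{2/3}]\nu^{4/3}$. Sum first over $l$ and then over $n$, using (\ref{d0}) for dominated convergence, and divide by the number $\Lambda^2/8$ of pairs $(n,l)$. The mean over $k\le\Lambda$ is
\begin{equation}
\langle\delta_0\rangle\sim\frac{24}7\,2^{2/3}\Lambda^{1/3}\sum_{n=0}^\infty\left[\lambda_n-\left(\frac{3\sigma_n}2\right)^{2/3}\right].
\label{mean}
\end{equation}
The sum is finite and positive, so the mean error grows as $E^{1/6}$.

\section{The semiclassical error beyond a fixed order}
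\label{s4}

Since (\ref{key}) does not involve $N$, the order can be allowed to depend on the level. Let $\delta_*=\inf_N\delta_N$ be the error of the best truncation.

For a lower bound, suppose that the action $S$ is at least $2$. Restrict the integral for $r_N$ to $S\le t\le S+\sqrt S/2$ if $N\ge S$, and to $S-\sqrt S/2\le t\le S$ otherwise. In either case $(t/S)^{2N}\ge(t/S)^{2S}$. Since $\ln(1+w)-w\ge-w^2$ for $|w|\le1/2$, one also has $(t/S)^{2S}e^{-2t}\ge e^{-2S-1/2}$. Then (\ref{key}) gives
\begin{equation}
r_N\ge c\,S^{-1/2}e^{-2S}\qquad\mbox{for all }N .
\label{floor}
\end{equation}
An exact level has $S>3\pi/4$. For a solution $S'$ of (\ref{orderN}), either $|S'-S|\ge1/4$, or $S'>2$ and $|S'-S|\ge c\,r_N(S')$ by (\ref{slope}). In both cases $|S'-S|\ge cS^{-1/2}e^{-2S}$.

For an upper bound take $N=\lfloor\sigma_n\rfloor$. By (\ref{envelope}) and Stirling's formula, $r_N\le CS^{-1/2}e^{-2S}$ when the action is within $1/4$ of $S$. For large $n$ this bound is below $1/4$, and by (\ref{slope}) there is a solution with $|S'-S|\le CS^{-1/2}e^{-2S}$. For the remaining, bounded, values of $n$ use (\ref{d0}). Converting to energies by (\ref{derivs}), and recalling that $0<S-\sigma_n<\pi/2$, one obtains for all levels
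\begin{equation}
\delta_*\asymp k^{4/3}(n+1)^{-5/6}e^{-2\pi n}.
\label{best}
\end{equation}

It follows that $\delta_*>\tau\Delta$ holds in the window for the levels with $n$ below
\[
\frac{3d-2}{6\pi}\ln\Lambda\,[1+o(1)],
\]
and for no others. For these levels $k-\nu=O(k\beta^2)=O(\Lambda^{1/3}\ln\Lambda)$. Each such $n$ therefore contributes $\eta\Lambda[1+o(1)]$ values of $l$, each of weight $\kappa\Lambda^{d-2}[1+o(1)]$. The total weight in the window is asymptotic to $\kappa\gamma_d\eta\Lambda^d/\pi$. So the fraction of levels that are unresolved at every order is
\begin{equation}
f_*\sim\frac{3d-2}{6\gamma_d}\,\frac{\ln\Lambda}\Lambda ,
\label{fstar}
\end{equation}
for any fixed $\tau$. For $d=2$ this is $\frac4{3\pi}E^{-1/2}\ln E$.

These levels are nevertheless determined by the WKB coefficients. A series whose coefficients are moments of a positive weight can be summed by Pad\'e approximants, as was done for the perturbation series of the anharmonic oscillator in~\cite{lmsw}. The standard construction is recalled here, because its error must be estimated uniformly.

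Write $\Phi=\frac12\int_{-\infty}^\infty\rho_\beta(|t|)(S-it)^{-1}dt$. Let $\Phi^{[N]}$ be the result of applying to this integral the $N$ point Gauss rule of the weight $\rho_\beta(|t|)$. It is a Pad\'e approximant of the series in (\ref{series}), and a rational function of $b_0,\dots,b_{N-1}$. For example,
\[
\Phi^{[0]}=0,\qquad\Phi^{[1]}=b_0,\qquad\Phi^{[2]}=\frac{b_0^2}{b_0+b_1}.
\]
Let $Q_N$ be the orthogonal polynomial of degree $N$, which has the parity of $N$. The rule is exact for the polynomial $[1-Q_N(t)^2/Q_N(-iS)^2]/(S-it)$, of degree $2N-1$. Therefore
\begin{equation}
\Phi-\Phi^{[N]}=(-1)^Ne_N,\qquad
e_N=\min_Q\int_0^\infty\frac{S\,\rho_\beta(t)}{S^2+t^2}\,\frac{Q(t)^2}{|Q(iS)|^2}\,dt ,
\label{pade}
\end{equation}
where $Q$ runs over the real polynomials of degree at most $N$ that have the parity of $N$ and $Q(iS)\ne0$. To see that $Q_N$ is the minimizer, normalize $Q$ so that $Q(iS)=Q_N(iS)$. Then $Q-Q_N$ is $S^2+t^2$ times a polynomial of degree at most $N-2$, and the cross term vanishes by orthogonality.

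From (\ref{pade}), $0<e_{N+2}\le e_N$, and so $0\le\Phi^{[N]}\le b_0\le C/S$. By continuity the condition $S-\Phi^{[N]}=\sigma_n$ has a solution, and all its solutions lie in $[\sigma_n,\sigma_n+C/\sigma_n]$. Let $E^{[N]}$ be the energy of the largest. The signs in (\ref{pade}) and the monotonicity of $e_N$ give
\begin{equation}
E^{[0]}\le E^{[2]}\le E^{[4]}\le\cdots<E<\cdots\le E^{[3]}\le E^{[1]} .
\label{nested}
\end{equation}
By (\ref{slope}) the action $S'$ of $E^{[N]}$ satisfies $|S'-S|\le e_N(S')$. The bound on $e_N$ derived in App.~\ref{ad} and (\ref{derivs}) then give, for all levels and all $N$,
\begin{equation}
\left|E^{[N]}-E\right|\le\frac{Ck^{4/3}(n+1)^{-1/3}}{(N+1)\,m_{N,n}\,m_{N+1,n}},\qquad
m_{N,n}=\sum_{j\ge0}2^j{N\choose j}{2n+1\choose j}.
\label{rate}
\end{equation}
For a fixed level the right hand side decays as $N^{-4n-3}$, so both sequences in (\ref{nested}) converge to $E$. Since $m_{N,n}\ge2N+1$, the error is at most $Ck^{4/3}(N+1)^{-3}$ for every level. A number of WKB terms of order $\Lambda^{(3d-2)/9}$, which is $E^{2/9}$ for $d=2$, thus suffices to resolve all the levels with $k\le\Lambda$.

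\section{Discussion and conclusions}
\label{s5}

The WKB error of the hyperspherical billiard was determined at all orders from one positive weight. Its positivity gives the enclosures (\ref{bracket}) and (\ref{nested}), and its uniform size (\ref{key}) gives the statistics. The energy independent fraction of~\cite{raf} was proved, and found to be the marginal case of (\ref{crit}) and (\ref{decay}). At all higher orders the approximation does improve with the energy. The exponent of this improvement increases with $N$ towards that of (\ref{fstar}), which is the limit for any truncation.

The levels that resist truncation are the whispering gallery states with $n$ of order $\ln E$ or less. For them the expansion parameter is $1/S\asymp1/(n+1)$, which does not decrease with the energy. For computing these levels the Airy type approximation of~\cite{dunster} is far more efficient than (\ref{rate}). What (\ref{rate}) shows is that the elementary WKB coefficients determine them, with two sided bounds and without additional input.

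Other integrable systems were not treated. Large errors for whispering gallery states were also observed in the elliptic billiard~\cite{wwd}. The exponents in (\ref{decay}) and (\ref{fstar}) come from the region of small $\beta$, so they may carry over to the grazing states of other integrable convex billiards. This is not proved here, and a separatrix would require its own analysis. The enclosures rest on the positivity in (\ref{nemes}), which need not survive a change of shape.

\begin{appendix}

\section{Properties of the weight}
\label{aa}

This Appendix establishes the positivity of $g$, Eq.~(\ref{rho}) with its monotonicity, and (\ref{key}). The variables $x>u\ge0$ are those of (\ref{rho}). The Bessel identities used are in~\cite[\S\S10.27, 10.28, 10.34]{dlmf}.

Setting $\nu=iu$ in (\ref{defA}) shows that $A_\beta(t)$ is a positive multiple of $K_{iu}(x)$. As a function of $\ln x$, $K_{iu}$ satisfies $w''=(x^2-u^2)w$, and it is positive and decreasing for large $x$. Continuing towards smaller $x$, it remains convex, decreasing and positive as long as $x\ge u$. Hence $g>0$.

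Setting $\nu=ue^{-i\pi/2}$ shows that $A_\beta(te^{-i\pi})$ is a positive multiple of $-iK_{-iu}(xe^{-i\pi})$. For $\beta=\pi/2$ both statements hold with $u=0$, directly from the definition. Now
\[
K_{-iu}(xe^{-i\pi})=e^{\pi u}K_{iu}(x)+i\pi I_{-iu}(x),\qquad\pi\,{\rm Im}\,I_{-iu}(x)=\sinh(\pi u)K_{iu}(x).
\]
After complex conjugation, $A_\beta(te^{i\pi})$ is therefore a positive multiple of $\pi\,{\rm Re}\,I_{iu}(x)+i\cosh(\pi u)K_{iu}(x)$. This gives (\ref{rho}). The Wronskian gives
\[
\frac{d}{dx}\,\frac{{\rm Re}\,I_{iu}(x)}{K_{iu}(x)}=\frac1{xK_{iu}(x)^2}>0,
\]
so (\ref{rho}) decreases with $x$.

We turn to (\ref{key}). By (\ref{nemes}), $A_\beta(t)=\int_0^\infty t(t+v)^{-1}g(v)\,dv/v$, an average with total mass one. Hence $0<A_\beta(t)<1$ and $0<tA_\beta'(t)<1$. It follows that
\[
g(t)\le\frac{e^{-2t}}\pi,\qquad\int_0^\infty g\,dt\le\frac1{2\pi},\qquad A_\beta(t)\ge1-\frac1{2\pi t}.
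\]
The last inequality gives $g\ge ce^{-2t}$ for $t\ge1$. Since $(2\pi/s)e^{-2\pi t/s}\le1/t$ for every $s$, one also has $|g'(t)|\le Ce^{-2t}$ for $t\ge1/2$.

On the cut,
\[
A_\beta(te^{i\pi})=1-{\rm P}\!\int_0^\infty\frac{g(v)\,dv}{v-t}+i\pi g(t).
\]
Let $t\ge1$. The region $|v-t|>t/2$ contributes at most $1/(\pi t)$ to the principal value. The remaining region contributes at most $t\sup_{v\ge t/2}|g'(v)|\le Cte^{-t}$. Therefore $|A_\beta(te^{i\pi})-1|\le C/t$.

There is thus an absolute constant $t_0$ beyond which the real part exceeds $1/2$, and there $\pi\rho_\beta\le\tan\pi\rho_\beta\le2\pi g$. For $t\le t_0$ use $\rho_\beta<1$. This proves the upper bound in (\ref{key}). For $t\ge1$ the lower bound follows from
\[
\pi\rho_\beta\ge\sin\pi\rho_\beta=\frac{\pi g(t)}{|A_\beta(te^{i\pi})|}\ge ce^{-2t}.
\]
For $t<1$ increase $x$ at fixed $u$ until $t=\sqrt{x^2-u^2}-u\arccos(u/x)$ reaches $1$, at some new angle $\beta'$. By monotonicity $\rho_\beta(t)\ge\rho_{\beta'}(1)\ge c$, which completes the proof.

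\section{Calculation of the WKB coefficients}
\label{ab}

The polynomials derived here are the known coefficients of the exponential form of the Debye expansion~\cite{horsley,dgs}. Let $\beta<\pi/2$ and $p=\cot\beta$. The logarithm of Debye's series~\cite[\S10.19]{dlmf} has the form
\[
\ln A_\beta(us)\sim\sum_{j\ge1}(-1)^j\frac{P_j(p)}{u^j},\qquad u\to\infty,
\]
with polynomials $P_j$ that vanish at $p=0$. Comparison with (\ref{logA}) gives $\int_0^\infty t^{j-1}\rho_\beta\,dt=s^jP_j(p)$. Since $S=\nu s$, it follows that $b_j=P_{2j+1}(p)/\nu^{2j+1}$.

In the variable $s$, Bessel's equation for $w=e^{-us}A_\beta(us)$ is
\[
\frac{d^2w}{ds^2}=\left[u^2-\frac14p^2(1+p^2)(1+5p^2)\right]w,\qquad\frac d{ds}=-p^2(1+p^2)\frac d{dp}.
\]
Equating powers of $u$ gives $P_1=p/8+5p^3/24$ and
\[
P_{j+1}=\frac12p^2(1+p^2)P_j'+\frac12\int_0^pv^2(1+v^2)\sum_{i=1}^{j-1}P_i'(v)P_{j-i}'(v)\,dv .
\]
By induction $P_j$ contains exactly the powers $p^j,p^{j+2},\dots,p^{3j}$, all with positive coefficients. The first step gives $P_2=(p^2+6p^4+5p^6)/16$, and the second gives the numbers $a_{1i}$ quoted in the text. Since $p/\nu=1/(k\sin\beta)$, this proves (\ref{bj}) for $\beta<\pi/2$. The case $\beta=\pi/2$ follows by dominated convergence from (\ref{rho}) and (\ref{key}).

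\section{Counting the badly approximated levels}
\label{ac}

The purpose of this Appendix is to prove (\ref{count}). As in the lattice point approach to Weyl's law for the disk~\cite{cdv}, each level is represented by a point of a plane, here $(\nu,S)=k(\cos\beta,h(\beta))$. By (\ref{Phi}) and (\ref{exact}) this point lies in the cell $[\nu,\nu+1)\times[\sigma_n,\sigma_n+\pi)$. The cells have area $\pi$, and they tile the quadrant apart from strips of bounded width along the axes. From (\ref{vars}), $d\nu\,dS=k\sin^2\beta\,dk\,d\beta$.

The region $k\le\Lambda$, $\beta<b$ is bounded by two segments and an arc, of total length $O(\Lambda)$ uniformly in $b$. Its boundary meets $O(\Lambda)$ cells, each of weight $O(\Lambda^{d-2})$. Within a cell the weight differs from $\kappa\nu^{d-2}$ by $O(\Lambda^{d-3})$ if $d\ge3$, and not at all if $d=2$ and $l\ge1$. The weighted number of levels in the region is therefore
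\[
\frac\kappa\pi\int_0^\Lambda k^{d-1}dk\int_0^b\sin^2\beta\,\cos^{d-2}\beta\,d\beta+O(\Lambda^{d-1}).
\]

Take $b=\beta_N(T)$. It remains to show that the conditions $k^{2N}\delta_N>T$ and $\beta<b$ disagree for only $O(\Lambda)$ pairs $(n,l)$. There are $O(\Lambda)$ pairs with $n$ below any fixed bound, so $n$ may be assumed large. If the conditions disagree, $\varepsilon_N(b)$ lies between $\varepsilon_N(\beta)$ and $k^{2N}\delta_N$, endpoints included. By (\ref{single}),
\[
\left|\ln\varepsilon_N(\beta)-\ln\varepsilon_N(b)\right|\le C/S^2 .
\]
Let $\beta_-\le\beta_+$ be the two angles $\beta$ and $b$. The function $\varepsilon_N(\beta)\sin^2\beta$ is decreasing, and $\cot v\ge(1-v/\beta_+)/\beta_+$ for $0<v\le\beta_+$. Therefore
\[
\frac C{S^2}\ge2\int_{\beta_-}^{\beta_+}\cot v\,dv\ge\left(1-\frac{\beta_-}{\beta_+}\right)^2 .
\]
For large $n$ this implies $\beta_+\le2\beta$ and $|\beta-b|\le C\beta/S$.

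The polar angle of the point $(\cos\beta,h)$ has derivative $\sin^2\beta/(\cos^2\beta+h^2)\le C\beta^2$. The polar angles belonging to $\beta$ and $b$ thus differ by at most $C\beta^3/S\le C/k$. So the level lies within a bounded distance of the ray $\beta=b$. Only $O(\Lambda)$ cells with $k\le\Lambda$ are that close to a ray. No constant in this argument depends on $T$, and (\ref{count}) follows.

\section{The error of the Pad\'e approximants}
\label{ad}

By (\ref{key}), $\rho_\beta(t)\le C\,{\rm sech}\,2t$. The minimum in (\ref{pade}) increases with the weight. Rescaling by $t=\pi x/2$ therefore gives $e_N\le C\tilde e_N$, where $\tilde e_N$ is the same minimum for the weight ${\rm sech}\,\pi x$, with $S$ replaced by $y=2S/\pi$.

This weight has unit mass on the real line. Its orthonormal polynomials are the Meixner--Pollaczek polynomials with parameters $1/2$ and $\pi/2$~\cite[Chap.~18]{dlmf}, which obey
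\[
xp_N=\frac{N+1}2\,p_{N+1}+\frac N2\,p_{N-1},\qquad p_0=1 .
\]
Writing $p_N(iy)=i^NM_N(y)$, one has
\[
(N+1)M_{N+1}=2yM_N+NM_{N-1},\qquad\sum_{N\ge0}M_N(y)v^N=\frac{(1+v)^{y-1/2}}{(1-v)^{y+1/2}}.
\]

The Gauss approximants are the convergents of the continued fraction associated with the recurrence. By the determinant formula for convergents~\cite{szego}, the $N$ point and $(N+1)$ point approximants of $\int{\rm sech}(\pi x)(\zeta-x)^{-1}dx$ differ by $2/[(N+1)p_N(\zeta)p_{N+1}(\zeta)]$. Take $\zeta=-iy$. By (\ref{pade}) the two errors have opposite signs. Including the factor $1/2$ in the integral for $\Phi$,
\[
\tilde e_N<\tilde e_N+\tilde e_{N+1}=\frac1{(N+1)M_N(y)M_{N+1}(y)} .
\]
The recurrence shows that $M_N(y)$ is nondecreasing for $y>0$. For $S\ge\sigma_n$ one has $y\ge2n+3/2$, and at this value the generating function is $(1-v)^{-1}[1+2v/(1-v)]^{2n+1}$. Its coefficients are the Delannoy numbers $m_{N,n}$ of (\ref{rate}). Hence
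\[
e_N\le\frac C{(N+1)\,m_{N,n}\,m_{N+1,n}}\qquad\mbox{for }S\ge\sigma_n ,
\]
which is the bound used in Sec.~\ref{s4}.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{dunham} Dunham J.L., {\em Phys. Rev.} {\bf 41}, 713 (1932).

\bibitem{prosen} Prosen T. and Robnik M., {\em J. Phys. A} {\bf 26}, L37 (1993).

\bibitem{boasman} Boasman P.A., {\em Nonlinearity} {\bf 7}, 485 (1994).

\bibitem{robnik} Robnik M. and Salasnich L., {\em J. Phys. A} {\bf 30}, 1711 (1997).

\bibitem{raf} Rahav S., Agam O. and Fishman S., {\em J. Phys. A} {\bf 32}, 7093 (1999), arXiv:chao-dyn/9905037.

\bibitem{horsley} Horsley D.E., {\em Numer. Math.} {\bf 136}, 679 (2017).

\bibitem{flps} Filonov N., Levitin M., Polterovich I. and Sher D.A., Uniform enclosures for the phase and zeros of Bessel functions and their derivatives, {\em SIAM J. Math. Anal.} (2024), arXiv:2402.06956.

\bibitem{nemes21} Nemes G., Proofs of two conjectures on the real zeros of the cylinder and Airy functions, arXiv:2010.13069.

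\bibitem{dunster} Dunster T.M., Error bounds for a uniform asymptotic approximation of the zeros of the Bessel function $J_\nu(x)$, arXiv:2405.08208.

\bibitem{nemes14} Nemes G., The resurgence properties of the large order asymptotics of the Hankel and Bessel functions, arXiv:1309.2209.

\bibitem{gr} Gradshteyn I.S. and Ryzhik I.M., {\em Table of Integrals, Series, and Products}, Academic Press, New York (2007).

\bibitem{ad} Aronszajn N. and Donoghue W.F., {\em J. Analyse Math.} {\bf 5}, 321 (1956).

\bibitem{dlmf} Olver F.W.J. et al., editors, {\em NIST Handbook of Mathematical Functions}, Cambridge University Press (2010).

\bibitem{lmsw} Loeffel J.J., Martin A., Simon B. and Wightman A.S., {\em Phys. Lett. B} {\bf 30}, 656 (1969).

\bibitem{wwd} Waalkens H., Wiersig J. and Dullin H.R., Elliptic quantum billiard, arXiv:chao-dyn/9612020.

\bibitem{dgs} Dunster T.M., Gil A. and Segura J., {\em Constr. Approx.} {\bf 46}, 645 (2017).

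\bibitem{cdv} Colin de Verdi\`ere Y., On the remainder in the Weyl formula for the Euclidean disk, {\em S\'emin. Th\'eor. Spectr. G\'eom.} {\bf 29}, 1 (2010--2011).

\bibitem{szego} Szeg\H{o} G., {\em Orthogonal Polynomials}, American Mathematical Society, Providence (1975), Sec.~3.5.

\end{thebibliography}
\end{document}
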